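\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Beta polytopes and beta cones: a direct proof]{Beta Polytopes and Beta Cones:\\ A Direct Proof of the Exact Formulas}
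\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko and Steigenberger expressed the expected conic intrinsic volumes, face numbers and volumes of beta cones and beta polytopes through an explicit function $\Theta$. Their proof characterizes the expected internal angles by a system of equations and verifies that certain integrals solve the same system. We give a short proof which computes these integrals directly. The law of the barycentric coordinates of a beta point in a beta simplex is found by Fourier inversion in one dimension higher. An arbitrary number of points is then handled by counting the two boundary rays of a planar wedge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of main results}
For $\beta>-1$, the \emph{beta distribution} $f_{d,\beta}$ on the unit ball $\BB^d\subseteq\R^d$ has density proportional to $(1-\|x\|^2)^\beta$. Its weak limit as $\beta\downarrow-1$, the uniform distribution on the unit sphere, is denoted by $f_{d,-1}$. Take $d,n\geq1$ and independent points $X_j\sim f_{d,\beta_j}$, $j=0,\dots,n$, where $\beta_j\geq-1$, with strict inequality if $d=1$. The convex hull and the positive hull
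\[
\sP:=[X_1,\dots,X_n],\qquad \sC:=\pos(X_1-X_0,\dots,X_n-X_0)
\]
are called a \emph{beta polytope} and a \emph{beta cone}. Throughout, we put
\[
\gamma_j:=\beta_j+\frac d2 .
\]
The purpose of this paper is to give a short proof of the main results of Kabluchko and Steigenberger on these objects, namely \cite[Theorems~1.1 and~1.2]{KS} and the underlying formula for the expected conic intrinsic volumes \cite[Theorem~5.9]{KS}. The geometric input consists of the classical formulas of Blaschke--Petkantschin, Crofton and Kubota, stated in Section~\ref{subsec:integral}. No result of \cite{KS} is used.

\subsection{A collection of results}
Let $c_y:=\Gamma(y+\frac32)/(\sqrt\pi\,\Gamma(y+1))$. For $t\in(-1,1)$ put
\[
g_y(t):=c_y(1-t^2)^y,\qquad
G_y(t):=\int_{-1}^t g_{y-\frac12}(s)\,\dd s,\qquad
\Psi_y(t):=\frac12+\ii\,c_{y-\frac12}\int_0^t\frac{\dd s}{(1-s^2)^{y+1}} .
\]
Extended by zero, $g_y$ is a probability density on $\R$ for $y>-1$. For a number $x$ and finite multisets $Y,Z$, the function $\Theta$ of \cite{KS} is
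\begin{equation}\label{eq:theta}
\Theta(x;Y;Z):=\int_{-1}^1 g_\sigma(t)\prod_{y\in Y}\Psi_y(t)\,\dd t\;\cdot\int_{-1}^1 g_{\sigma-\frac12}(t)\prod_{z\in Z}G_z(t)\,\dd t,
\qquad \sigma:=x+\sum_{y\in Y}y .
\end{equation}
The two factors are $\Theta(x;Y;\varnothing)$ and $\Theta(\sigma;\varnothing;Z)$. We consider $\Theta$ on the open convex set $\cD$ of arguments for which $\sigma$ and all $y\in Y$, $z\in Z$ exceed $-1/2$, and $x+\sum_{y\in Y}\min(y,0)>-1$. This set contains all arguments with $x>-1/2$ and non-negative $Y,Z$.

For $I\subseteq[n]:=\{1,\dots,n\}$ we write $I^c:=[n]\setminus I$, $\gamma_I$ for the multiset $\{\gamma_i:i\in I\}$, and $S_I$ for its sum. Put
\[
T_k:=\sum_{I\subseteq[n],\ \#I=k}\Theta(\gamma_0;\gamma_I;\gamma_{I^c}),
\]
so that $T_k=0$ unless $0\leq k\leq n$. The solid angle is denoted by $\alpha$, the conic intrinsic volumes by $\upsilon_k$, the intrinsic volumes by $V_k$, and the number of $k$-faces by $f_k$. Finally, $\kappa_d:=\Vol_d(\BB^d)$.

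\begin{theorem}[Beta cones]\label{theo:cones}
We have
\begin{gather}
\P[\sC=\R^d]=2(T_{d+1}+T_{d+3}+\dots),\qquad \P[\sC\neq\R^d]=2(T_{d-1}+T_{d-3}+\dots),\label{eq:absorb}\\
\E\upsilon_k(\sC)=T_k,\qquad k\in\{0,\dots,d-1\}.\label{eq:upsilon}
\end{gather}
If $n\geq d$, then
\begin{equation}\label{eq:angles}
\E\alpha(\sC)=1-\sum_{k=0}^{d-1}T_k,\qquad
\E\big[\alpha(\sC)\ind_{\{\sC\neq\R^d\}}\big]=\sum_{k=0}^{d-1}(-1)^{d-1-k}T_k,
\end{equation}
and, for $k\in\{0,\dots,d-1\}$,
\begin{equation}\label{eq:faces_cone}
\E f_k(\sC)=2\sum_{\substack{K\subseteq[n]\\ \#K=k}}\ \sum_{\substack{I\subseteq K^c\\ \#I\in\{d-k-1,d-k-3,\dots\}}}\Theta(\gamma_0+S_K;\gamma_I;\gamma_{K^c\setminus I}).
\end{equation}
\end{theorem}

\begin{theorem}[Beta polytopes]\label{theo:polytopes}
Let $n\geq d+1$. For $\ell\in\{0,\dots,d\}$,
\begin{equation}\label{eq:intrinsic}
\E V_\ell(\sP)=2\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\sum_{\substack{I\subseteq[n]\\ \#I=\ell+1}}\Theta\Big(\frac\ell2;\gamma_I;\gamma_{I^c}\Big).
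\end{equation}
The case $\ell=d$ is the expected volume. For $\ell\in\{0,\dots,d-1\}$,
\begin{equation}\label{eq:faces_poly}
\E f_\ell(\sP)=2\sum_{\substack{K\subseteq[n]\\ \#K=\ell+1}}\ \sum_{\substack{K\subseteq J\subseteq[n]\\ \#J\in\{d,d-2,\dots\}}}\Theta(S_K;\gamma_{J\setminus K};\gamma_{J^c}).
\end{equation}
If $n=d+2$, then
\begin{equation}\label{eq:sylvester}
\P[\sP\text{ is a simplex}]=2\sum_{j=1}^{d+2}\Theta(\gamma_j;\gamma_{[n]\setminus\{j\}};\varnothing).
\end{equation}
\end{theorem}

\begin{remark}[On dimension one]
For $d\geq2$ all $\gamma_j$ are non-negative, so every term above is defined. For $d=1$ some $\gamma_j$ may be negative, while \cite{KS} defines $\Theta$ only for non-negative $Y,Z$. In dimension one, each formula in this paper is asserted whenever the arguments of its $\Theta$-terms belong to $\cD$. For \eqref{eq:intrinsic} and \eqref{eq:faces_poly} this is automatic.
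\end{remark}

\subsection{Earlier work and the idea of the proof}
Beta distributions entered geometric probability with the work of Miles~\cite{Miles} and Ruben and Miles~\cite{RM}. Expected intrinsic volumes were computed in \cite{KTT} for equal parameters, and the expected volume for unequal ones in \cite{Moseeva}. For equal parameters, the expected face numbers were reduced to angles of beta simplices in \cite{KTZ}, the internal angles were determined by Kabluchko~\cite{Kab}, and Sylvester's problem was solved in \cite{GK}. The general formulas are due to \cite{KS}. They are the starting point of the recent work \cite{KSch} on hyperbolic volumes.

The difficult quantity is the first factor in \eqref{eq:theta}. In \cite{KS}, which extends the method of \cite{Kab}, it is identified indirectly. The expected internal angles are shown to be the unique solution of a system of angle-sum relations. The candidate integrals are then shown to satisfy this system, by means of recurrence relations, a periodicity argument and Laplace asymptotics.

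We replace this by two direct computations for the probability $p_d$ that $X_0\in[X_1,\dots,X_n]$ in dimension $d$. The first treats $n=d+1$ (Section~\ref{sec:simplex}). It produces $\Psi_y$ as a half-line Fourier transform, and the exponent $\sigma$ as the result of multiplying the densities $g_{\gamma_j}$. The second gives
\[
p_{d-2}-p_d=2T_{d-1}
\]
for all $n$, with the $\gamma_j$ held fixed (Section~\ref{sec:general}). Both theorems follow quickly from this identity.

Several ingredients are borrowed. Lemma~\ref{lem:RM} is the canonical decomposition of \cite{RM}. Absorbing a simplex volume into the Blaschke--Petkantschin formula by changing the dimension goes back to Kingman~\cite{Kingman} and Miles~\cite{Miles}. Lemma~\ref{lem:count} is in the spirit of the projection arguments in \cite{FK}. The link between absorption and conic intrinsic volumes is used in \cite{KZ}, and the reduction of faces to absorption in \cite{KTZ,KS}. That the parameter $\beta=-1$ shortens the volume formula was observed in \cite{KS}, and continuation in the parameters appears in \cite{KS,KSch}. For \emph{Gaussian} points, the law of the affine dependence was found by Gale duality in \cite{FNP}, and Gaussian orthant integrals are factorized by half-line transforms in \cite{Schange}. Section~\ref{sec:simplex} is a beta counterpart of these two arguments. To our knowledge, Lemma~\ref{lem:bary} and the resulting derivation of $\Theta$ are new.

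\section{Notation and facts from stochastic and polyhedral geometry}

We write $\Pi_k$ for the projection onto the first $k$ coordinates, and $\Delta(w)$ for the $m$-dimensional volume of the simplex spanned by an $(m+1)$-tuple $w$ of points in $\R^m$. For $m=0$ we put $\Delta=1$.

\subsection{General position}
Vectors $v_1,\dots,v_n\in\R^d$ are in \emph{general position} if any at most $d$ of them are linearly independent. Beta distributions give no mass to hyperplanes, apart from the excluded case $d=1$, $\beta=-1$. Hence $X_0,\dots,X_n$ are a.s.\ in general affine position, and the vectors $X_j-X_0$ are a.s.\ in general position. For $C=\pos(v_1,\dots,v_n)$ with generators in general position we use two elementary facts.
\begin{itemize}
\item[(G1)] If $0\in[v_1,\dots,v_n]$, then $C=\R^d$. Otherwise $C$ is pointed.
\item[(G2)] Let $n\geq d>k$. The $k$-faces of $C$ correspond bijectively, via $K\mapsto\pos(v_i:i\in K)$, to the $k$-element sets $K$ for which some linear hyperplane contains the $v_i$, $i\in K$, and has all other $v_j$ strictly on one side.
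\end{itemize}
For (G1), note that a vanishing convex combination involves at least $d+1$ vectors. These span $\R^d$, and their negatives lie in $C$. The second claim follows by separation. For (G2), note that a supporting hyperplane contains at most $d-1$ generators, and these are independent. In the same way, the $k$-faces of a full-dimensional polytope spanned by points in general affine position are described by $(k+1)$-element sets and affine hyperplanes.

\subsection{Three formulas of integral geometry}\label{subsec:integral}
The \emph{affine Blaschke--Petkantschin formula} \cite[Theorem~7.2.7]{SW} states that for $0\leq m<d$ and Borel $F\geq0$,
\begin{equation}\label{eq:BP}
\int_{(\R^d)^{m+1}}F=b_{d,m}\int_{\mathrm O(d)}\int_{\R^{d-m}}\int_{(\R^m)^{m+1}}F\big(O(x_0,h),\dots,O(x_m,h)\big)\,\Delta(x)^{d-m}\,\dd x\,\dd h\,\dd O .
\end{equation}
Here $\dd O$ is the Haar probability measure on the orthogonal group and $b_{d,m}>0$ is a constant.

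For a polyhedral cone $C\subseteq\R^d$, the number $\upsilon_k(C)$ is the probability that the nearest point of $C$ to a standard Gaussian vector lies in the relative interior of a $k$-face. Thus $\sum_k\upsilon_k(C)=1$, and $\upsilon_d(C)=\alpha(C)$ if $\dim C=d$. Suppose that $C$ is not a linear subspace, and let $L$ be a uniform random linear subspace of codimension $k\in\{1,\dots,d\}$. The \emph{conic Crofton formula}, combined with the Gauss--Bonnet relation, reads
\begin{equation}\label{eq:crofton}
\P[C\cap L=\{0\}]=2\big(\upsilon_{k-1}(C)+\upsilon_{k-3}(C)+\dots\big);
\end{equation}
see \cite[Section~6.5]{SW} or \cite{AL}.

Finally, \emph{Kubota's formula} \cite[Chapter~6]{SW} states that for a convex body $P\subseteq\R^d$ and $0\leq\ell\leq d$,
\begin{equation}\label{eq:kubota}
V_\ell(P)=\binom d\ell\frac{\kappa_d}{\kappa_\ell\kappa_{d-\ell}}\int_{\mathrm O(d)}\Vol_\ell(\Pi_\ell OP)\,\dd O .
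\end{equation}

\subsection{Properties of beta distributions}
Write $\mu_{d,\gamma}:=f_{d,\gamma-d/2}$, and let $\mu_{0,\gamma}$ be the unit mass on $\R^0$. We call $\gamma$ \emph{admissible in dimension $d\geq1$} if $\gamma\geq d/2-1$, with strict inequality for $d=1$. Integrating out one coordinate at a time, and passing to the limit if $\gamma=d/2-1$, shows that
\begin{equation}\label{eq:proj}
X\sim\mu_{d,\gamma}\quad\Longrightarrow\quad\Pi_kX\sim\mu_{k,\gamma}.
\end{equation}
In particular, each coordinate of $X$ has density $g_{\gamma-1/2}$ and distribution function $G_\gamma$. For independent $X_j\sim\mu_{d,\gamma_j}$ define the \emph{absorption probability}
\[
p_d=p_d(\gamma_0;\gamma_1,\dots,\gamma_n):=\P\big[X_0\in[X_1,\dots,X_n]\big].
\]
Then $p_0=1$, and $p_d=0$ for $d\geq n$ by general position. We also put $p_{-1}:=1$.

\begin{lemma}[Canonical decomposition of Ruben and Miles]\label{lem:RM}
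Let $X_j\sim\mu_{d,\gamma_j}$ be finitely many independent points with $\gamma_j>d/2-1$, and let $K$ be a set of $m+1$ indices, $0\leq m<d$. The points can be realized as
\[
X_j=O\big(\sqrt{1-\|H\|^2}\;W_j,\,H\big)\quad(j\in K),\qquad X_j=OX_j'\quad(j\notin K),
\]
where $O$, $H$, $W=(W_j)_{j\in K}$ and the $X_j'$ are independent. Here $O$ is Haar distributed, $X_j'\sim\mu_{d,\gamma_j}$, $H\sim\mu_{d-m,\sigma}$ with $\sigma=\sum_{j\in K}\gamma_j$, and $W$ has density proportional to $\Delta(w)^{d-m}\prod_{j\in K}(1-\|w_j\|^2)^{\gamma_j-d/2}$ on $(\BB^m)^{m+1}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:BP} to a test function times the joint density of $(X_j)_{j\in K}$, and substitute $x_j=\sqrt{1-\|h\|^2}\,w_j$. Since $1-\|x_j\|^2-\|h\|^2=(1-\|h\|^2)(1-\|w_j\|^2)$, the weight splits into the stated function of $w$ and the power of $1-\|h\|^2$ with exponent
\[
\sum_{j\in K}\Big(\gamma_j-\frac d2\Big)+\frac{m(m+1)}2+\frac{m(d-m)}2=\sigma-\frac{d-m}2 .
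\]
The other points are independent of these and rotationally invariant, so they may be rotated by $O$.
\end{proof}

\begin{lemma}[Dependence on the parameters]\label{lem:analytic}
Let $\Phi$ be a bounded Borel function on $(\BB^d)^{n+1}$. Then $\E\Phi(X_0,\dots,X_n)$ is real analytic in $(\gamma_0,\dots,\gamma_n)\in(d/2-1,\infty)^{n+1}$. If $d\geq2$ and $\Phi$ is continuous at all tuples in general affine position, it is continuous on $[d/2-1,\infty)^{n+1}$. The function $\Theta$ is real analytic on $\cD$.
\end{lemma}

\begin{proof}
The beta densities are holomorphic in $\gamma_j$ for $\operatorname{Re}\gamma_j>d/2-1$ and have locally uniform integrable majorants. This gives the first claim. The second follows from weak convergence and almost sure general position. For the third, allow complex arguments whose real parts lie in $\cD$. Locally uniformly in these, $G_z(t)$ is bounded and $|\Psi_y(t)|\leq C_\varepsilon(1-t^2)^{-\max(\operatorname{Re}y,0)-\varepsilon}$ for every $\varepsilon>0$. By the definition of $\cD$, both integrands in \eqref{eq:theta} therefore have locally uniform integrable majorants.
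\end{proof}

Since $\cD$ is convex, the identity theorem has the following consequence. \emph{A linear identity between such expectations and values of $\Theta$, whose arguments are affine in the $\gamma_j$, holds for all admissible parameters once it holds for all large ones.} We refer to this as \emph{continuation}. It will be applied only to absorption and face probabilities, whose indicators are locally constant at tuples in general affine position.

\section{Absorption by a beta simplex}\label{sec:simplex}

\begin{theorem}[The simplex case]\label{theo:simplex}
Let $m\geq0$ and $k=m+1$. For parameters admissible in dimension $m$ (non-negative if $m=0$),
\[
p_m(\gamma_0;\gamma_1,\dots,\gamma_k)=2\,\Theta(\gamma_0;\{\gamma_1,\dots,\gamma_k\};\varnothing).
\]
\end{theorem}

For $m=0$ both sides equal $1$, because $\Psi_{\gamma_1}-\frac12$ is odd. So let $m\geq1$. By continuation we may assume, for the rest of this section, that all $\gamma_j>k+2$. Then $g_{\gamma_j}$ is of class $C^{k+2}$ on $\R$. Its characteristic function $\varphi_j$ is real and even, and $\varphi_j(s)=O(|s|^{-k-2})$ as $|s|\to\infty$. For Borel $D\subseteq\R^k$ put
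\[
J(D):=\int_D\varphi_0(s_1+\dots+s_k)\prod_{j=1}^k\varphi_j(s_j)\,\dd s .
\]
Let $\cA:=\{\lambda\in\R^k:\lambda_1+\dots+\lambda_k=1\}$, equipped with the measure $\dd\lambda=\dd\lambda_1\cdots\dd\lambda_{k-1}$. For independent $X_j\sim\mu_{m,\gamma_j}$ there is a.s.\ a unique $\Lambda\in\cA$ with $X_0=\sum_{j=1}^k\Lambda_jX_j$.

\begin{lemma}[Law of the barycentric coordinates]\label{lem:bary}
For Borel $B\subseteq\cA$ let $\widehat B:=\{r\lambda:r>0,\ \lambda\in B\}$. Then
\[
\P[\Lambda\in B]=2J(\widehat B)/J(\R^k).
\]
\end{lemma}

\begin{proof}
Put $\beta_j=\gamma_j-m/2$. We pass from $\R^m$ to $\R^k=\R^{m+1}$, keeping these exponents. Let $U_0,\dots,U_k$ be independent with $U_j\sim f_{k,\beta_j}=\mu_{k,\gamma_j+1/2}$, and let $\rho$ be the density of $U_0$. We evaluate
\[
M(B):=\int_B\E\,\rho(\lambda_1U_1+\dots+\lambda_kU_k)\,\dd\lambda
\]
in two ways. Below, $C_1,\dots,C_4$ are finite positive constants not depending on $B$.

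First, apply Lemma~\ref{lem:RM} to $U_1,\dots,U_k$, which span a hyperplane. Since $\sum_j\lambda_j=1$, we have $\sum_j\lambda_jU_j=O(\sqrt{1-H^2}\sum_j\lambda_jW_j,H)$. Hence $\rho(\sum_j\lambda_jU_j)$ is a constant times
\[
(1-H^2)^{\beta_0}\Big(1-\Big\|\sum_{j=1}^k\lambda_jW_j\Big\|^2\Big)_+^{\beta_0}.
\]
As $H$ and $W$ are independent,
\[
M(B)=C_1\int_{(\BB^m)^k}\int_B\Big(1-\Big\|\sum_{j=1}^k\lambda_jw_j\Big\|^2\Big)_+^{\beta_0}\Delta(w)\,\dd\lambda\ \prod_{j=1}^k(1-\|w_j\|^2)^{\beta_j}\,\dd w .
\]
The substitution $w_0=\sum_j\lambda_jw_j$ has $\dd w_0=m!\,\Delta(w)\,\dd\lambda$, so it removes the factor $\Delta(w)$. What remains is a multiple of the joint density of $X_0,\dots,X_k$, integrated over the event $\{\Lambda\in B\}$. Thus
\[
M(B)=C_2\,\P[\Lambda\in B].
\]

Second, by \eqref{eq:proj} a coordinate of $U_j$ has density $g_{\gamma_j}$. By rotational invariance, $U_j$ has characteristic function $\xi\mapsto\varphi_j(\|\xi\|)$, which is integrable on $\R^k$. Fourier inversion of $\rho$, independence and polar coordinates give
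\[
\E\,\rho\Big(\sum_{j=1}^k\lambda_jU_j\Big)
=\frac1{(2\pi)^k}\int_{\R^k}\varphi_0(\|\xi\|)\prod_{j=1}^k\varphi_j(\lambda_j\|\xi\|)\,\dd\xi
=C_3\int_0^\infty\varphi_0(r)\prod_{j=1}^k\varphi_j(r\lambda_j)\,r^{k-1}\,\dd r .
\]
Integrate over $B$ and substitute $s=r\lambda$. Then $\dd s=r^{k-1}\,\dd r\,\dd\lambda$ and $r=s_1+\dots+s_k$, and the integral converges absolutely because each $\varphi_j$ is integrable. This gives $M(B)=C_3J(\widehat B)$.

Consequently $\P[\Lambda\in B]=C_4J(\widehat B)$. For $B=\cA$ the set $\widehat B$ is a half-space, and the integrand of $J$ is even. Hence $1=C_4J(\R^k)/2$.
\end{proof}

\begin{lemma}[Half-line Fourier transform]\label{lem:half}
For $t\in(-1,1)$ we have $\int_0^\infty\varphi_j(s)\ee^{\ii st}\,\dd s=2\pi g_{\gamma_j}(t)\Psi_{\gamma_j}(t)$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_j$, $g=g_{\gamma}$ and $h(z)=\int_0^\infty\varphi_j(s)\ee^{\ii sz}\,\dd s$. By the decay of $\varphi_j$, both $h$ and $h'$ are continuous on $\{\operatorname{Im}z\geq0\}$. For $\operatorname{Im}z>0$, Fubini's theorem and an integration by parts give
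\[
h(z)=\ii\int_{-1}^1\frac{g(u)}{z-u}\,\dd u,\qquad h'(z)=\ii\int_{-1}^1\frac{g'(u)}{z-u}\,\dd u .
\]
Since $(1-u^2)g'(u)+2\gamma ug(u)=0$, we have
\[
(1-z^2)g'(u)+2\gamma zg(u)=(z-u)\big(2\gamma g(u)-(z+u)g'(u)\big).
\]
Therefore
\[
(1-z^2)h'(z)+2\gamma zh(z)=\ii\int_{-1}^1\big(2\gamma g(u)-(z+u)g'(u)\big)\,\dd u=\ii(2\gamma+1).
\]
On $(-1,1)$ this says that $(1-t^2)^{-\gamma}h(t)$ has derivative $\ii(2\gamma+1)(1-t^2)^{-\gamma-1}$. Fourier inversion gives $h(0)=\pi g(0)=\pi c_\gamma$. Integrating from $0$ to $t$ and using $2\gamma+1=2\pi c_\gamma c_{\gamma-1/2}$ yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:simplex}]
Absorption means that $\Lambda\in[0,\infty)^k$, so $p_m=2J([0,\infty)^k)/J(\R^k)$ by Lemma~\ref{lem:bary}. Inserting $\varphi_0(r)=\int_{-1}^1 g_{\gamma_0}(t)\ee^{\ii rt}\,\dd t$ into $J$ separates the variables $s_j$. Fourier inversion and Lemma~\ref{lem:half}, respectively, give
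\[
J(\R^k)=(2\pi)^k\int_{-1}^1\prod_{j=0}^kg_{\gamma_j}(t)\,\dd t,\qquad
J([0,\infty)^k)=(2\pi)^k\int_{-1}^1\prod_{j=0}^kg_{\gamma_j}(t)\prod_{j=1}^k\Psi_{\gamma_j}(t)\,\dd t .
\]
The product $\prod_{j=0}^kg_{\gamma_j}$ is a constant multiple of the probability density $g_\sigma$, where $\sigma=\gamma_0+\dots+\gamma_k$. So the ratio of the two integrals is $\Theta(\gamma_0;\{\gamma_1,\dots,\gamma_k\};\varnothing)$.
\end{proof}

\section{Absorption by a beta polytope}\label{sec:general}

\begin{theorem}[Lowering the dimension by two]\label{theo:step}
For $d,n\geq1$ and parameters $\gamma_0,\dots,\gamma_n$ admissible in dimension $d$,
\[
p_{d-2}-p_d=2T_{d-1}.
\]
\end{theorem}

The proof rests on a deterministic count.

\begin{lemma}[Two supporting hyperplanes]\label{lem:count}
Let $d\geq2$ and $\Pi=\Pi_{d-2}$. Suppose that $v_1,\dots,v_n\in\R^d$ and $\Pi v_1,\dots,\Pi v_n\in\R^{d-2}$ are both in general position. Let $N$ be the number of pairs $(I,u)$, with $I\subseteq[n]$, $\#I=d-1$ and $u$ a unit vector, such that
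\begin{itemize}
\item[(i)] $0\in[\Pi v_i:i\in I]$;
\item[(ii)] $\langle u,v_i\rangle=0$ for $i\in I$ and $\langle u,v_j\rangle<0$ for $j\notin I$.
\end{itemize}
Then $N=2$ if $0\in[\Pi v_1,\dots,\Pi v_n]$ and $0\notin[v_1,\dots,v_n]$. Otherwise $N=0$.
\end{lemma}

\begin{proof}
Condition (i) forces $0\in[\Pi v_1,\dots,\Pi v_n]$. Condition (ii) forces $0\notin[v_1,\dots,v_n]$, since the $v_i$, $i\in I$, are independent. Now assume both conclusions. Then $n\geq d-1$. If $n=d-1$, the pairs are given by $I=[n]$ and the two unit normals.

Let $n\geq d$. The cone $C=\pos(v_1,\dots,v_n)$ is pointed and $d$-dimensional. By (G2), the pairs satisfying (ii) correspond bijectively to its facets. Condition (i) says that the facet contains a non-zero point of the plane $L=\ker\Pi$.

By (G1), $\Pi C=\R^{d-2}$. Take $w$ in the interior of $C$ and $w'\in C$ with $\Pi w'=-\Pi w$. Then $w+w'$ lies in $L$ and in the interior of $C$. Hence $L\cap C$ is a pointed planar wedge, and $L\cap\partial C$ consists of its two boundary rays. These do not lie in a common facet, as the wedge would then be contained in $\partial C$. Neither ray lies in two facets, since the intersection of two facets is spanned by at most $d-2$ of the $v_j$, whose projections are independent. So exactly two facets satisfy (i).
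\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:step}]
For $d=1$, the point $X_0$ is not absorbed exactly when it is the largest or the smallest point. Thus $1-p_1=2\int_{-1}^1g_{\gamma_0-1/2}(t)\prod_{j=1}^nG_{\gamma_j}(t)\,\dd t=2T_0$.

Let $d\geq2$. By continuity we may assume that all $\gamma_j>d/2-1$. Apply Lemma~\ref{lem:count} to $v_j=X_j-X_0$. Absorption in $\R^d$ implies absorption of the projected points, so \eqref{eq:proj} gives
\[
\E N=2(p_{d-2}-p_d).
\]
Now fix $I$ with $\#I=d-1$ and apply Lemma~\ref{lem:RM} with $K=I\cup\{0\}$. Then $H$ is real and has density $g_{\sigma-1/2}$, where $\sigma=\gamma_0+S_I$, and
\[
v_i=\sqrt{1-H^2}\;O(W_i-W_0,0),\qquad i\in I .
\]
Condition (i) is unaffected by the positive scalar, so it depends only on $(O,W)$. By \eqref{eq:proj} and Theorem~\ref{theo:simplex}, its probability is $2\Theta(\gamma_0;\gamma_I;\varnothing)$.

The candidates for $u$ are $\pm Oe_d$, where $e_d$ is the last standard basis vector. For these, (ii) says that the last coordinates of the $X_j'$, $j\in I^c$, are all smaller, respectively all larger, than $H$. Each of these two events is independent of $(O,W)$ and, by symmetry, has probability
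\[
\int_{-1}^1g_{\sigma-\frac12}(t)\prod_{j\in I^c}G_{\gamma_j}(t)\,\dd t=\Theta(\sigma;\varnothing;\gamma_{I^c}).
\]
So $I$ contributes $4\Theta(\gamma_0;\gamma_I;\gamma_{I^c})$ to $\E N$. Summing over $I$ gives $\E N=4T_{d-1}$.
\end{proof}

\begin{corollary}[Absorption probabilities]\label{cor:absorb}
For $d,n\geq1$ and parameters admissible in dimension $d$,
\[
1-p_d=2(T_{d-1}+T_{d-3}+\dots),\qquad p_d=2(T_{d+1}+T_{d+3}+\dots).
\]
\end{corollary}

\begin{proof}
For the first formula, sum Theorem~\ref{theo:step} over the dimensions $d,d-2,\dots$ and use $p_0=p_{-1}=1$. For the second, take the parameters so large that they are admissible in dimension $d+n+2$. Sum over the dimensions $d+2,d+4,\dots$ until one of them is at least $n$, where the absorption probability vanishes. Continuation removes the restriction on the parameters.
\end{proof}

\section{Results on beta cones}

Face probabilities are absorption probabilities in a lower dimension.

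\begin{proposition}[Face probabilities]\label{prop:face}
Let $X_j\sim\mu_{d,\gamma_j}$ be finitely many independent points with admissible parameters, and let $K$ be a proper subset of the indices with $\#K=m+1$, $0\leq m<d$. The probability that some hyperplane contains the $X_j$, $j\in K$, and has all other points strictly on one side is
\[
1-p_{d-m}\Big(\sum_{j\in K}\gamma_j;\ (\gamma_j)_{j\notin K}\Big).
\]
\end{proposition}

\begin{proof}
By continuity, assume that all $\gamma_j>d/2-1$, and use Lemma~\ref{lem:RM}. For $j\notin K$, let $X_j''\sim\mu_{d-m,\gamma_j}$ consist of the last $d-m$ coordinates of $X_j'$. The hyperplanes containing the $X_j$, $j\in K$, are the sets $O(\R^m\times E)$, where $E$ is a hyperplane in $\R^{d-m}$ through $H$. By separation, one of them has the required property if and only if $H\notin[X_j'':j\notin K]$. The points $H$ and $X_j''$ are independent and have the stated parameters.
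\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cones}]
By (G1), $\P[\sC=\R^d]=p_d$, so \eqref{eq:absorb} is Corollary~\ref{cor:absorb}.

Let $1\leq k\leq d$. By (G1), we have $\Pi_kX_0\notin[\Pi_kX_1,\dots,\Pi_kX_n]$ if and only if $\sC\neq\R^d$ and $\sC\cap\ker\Pi_k=\{0\}$. The law of $\sC$ is rotationally invariant, so in computing the probability we may replace $\ker\Pi_k$ by an independent uniform subspace of codimension $k$. On $\{\sC\neq\R^d\}$ the cone is pointed and non-zero, and \eqref{eq:crofton} applies. On $\{\sC=\R^d\}$ all $\upsilon_j(\sC)$ with $j<d$ vanish. Hence
\[
1-p_k=2\big(\E\upsilon_{k-1}(\sC)+\E\upsilon_{k-3}(\sC)+\dots\big),\qquad k=1,\dots,d .
\]
It follows that $2\E\upsilon_{k-1}(\sC)=p_{k-2}-p_k$, and Theorem~\ref{theo:step} gives \eqref{eq:upsilon}.

Let $n\geq d$. Then $\alpha(\sC)=\upsilon_d(\sC)=1-\sum_{k<d}\upsilon_k(\sC)$, which proves the first formula in \eqref{eq:angles}. Subtracting $\P[\sC=\R^d]=1-2(T_{d-1}+T_{d-3}+\dots)$ proves the second.

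Finally, by (G2) and Proposition~\ref{prop:face} applied to $K\cup\{0\}$, a set $K\subseteq[n]$ of size $k$ spans a face of $\sC$ with probability $1-p_{d-k}(\gamma_0+S_K;\gamma_{K^c})$. Inserting Corollary~\ref{cor:absorb} and summing over $K$ gives \eqref{eq:faces_cone}.
\end{proof}

\section{Results on beta polytopes}

\begin{proof}[Proof of Theorem~\ref{theo:polytopes}]
\emph{Intrinsic volumes.} The law $\mu_{\ell,\ell/2}$ is uniform on $\BB^\ell$. So \eqref{eq:kubota}, rotational invariance and \eqref{eq:proj} give
\[
\E V_\ell(\sP)=\binom d\ell\frac{\kappa_d}{\kappa_{d-\ell}}\;p_\ell\Big(\frac\ell2;\gamma_1,\dots,\gamma_n\Big).
\]
Put $\gamma_0=\ell/2$ and suppose first that $\gamma_1,\dots,\gamma_n>\ell/2$. These parameters are admissible in dimension $\ell+2$. There, $X_0$ lies on the unit sphere and the other points lie in the open ball, so $p_{\ell+2}=0$. Theorem~\ref{theo:step} yields $p_\ell=2T_{\ell+1}$. By continuation in $\gamma_1,\dots,\gamma_n$, this holds for all parameters admissible in dimension $d$, which proves \eqref{eq:intrinsic}.

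\emph{Faces.} By Proposition~\ref{prop:face}, a set $K\subseteq[n]$ of size $\ell+1$ spans a face of $\sP$ with probability $1-p_{d-\ell}(S_K;\gamma_{K^c})$. Insert Corollary~\ref{cor:absorb}, put $J=I\cup K$ and sum over $K$ to obtain \eqref{eq:faces_poly}.

\emph{Sylvester's problem.} For $n=d+2$, the polytope $\sP$ is a simplex if and only if some $X_j$ lies in the convex hull of the others. Almost surely at most one point does so, because $\sP$ has at least $d+1$ vertices. Summing Theorem~\ref{theo:simplex} over $j$ gives \eqref{eq:sylvester}.
\end{proof}

\end{document}
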